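# Relativistic Finite Density Path Integrals to All Orders and Their Zero Temperature Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature path integral at finite density is shown to be consistent with thermodynamics for an interacting relativistic theory with a Fermi surface. The theory is the massive Yukawa model in 3+1 dimensions, and the result holds to all orders of perturbation theory with the vacuum counterterms alone. At fixed chemical potential, each coefficient of the pressure reaches its zero temperature value with an error $O(T^2|\ln T|^N)$. Each smeared real-time correlation function does so with an error $O(T|\ln T|^N)$. The limit is independent of the time contour, and its fermion density is $p_F^3/3\pi^2$. No doubling of the fermion field is needed.

---

Cold relativistic matter, such as that inside a neutron star, is described by quantum field theory at a chemical potential $\mu$ above the fermion mass. Two formulations are in use. The Feynman–Matthews–Salam (FMS) path integral [1] works at zero temperature and represents time evolution between ground states. Thermal field theory works on a closed time contour, either the Matsubara contour or a deformation of it with real-time branches [2].

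The second formulation should go over into the first as $T\to0$, and the first should give the thermodynamic grand potential on every contour. Ying [3] examined these requirements for free fermions and met them with an 8 component representation of the field. The path integral at $T=0$ was treated in Ref. [4] for free fermions, magnetic backgrounds and a model with a large number of flavors.

Interactions make the question harder. Self-energy insertions raise the power of a propagator that is singular on the Fermi surface, so the limit $T\to0$ cannot be taken under the integrals [5,6]. The compensating shift of the Fermi momentum is understood at a formal level [5,7], and the cold quark pressure has now been computed to four loops [8]. For non-relativistic models, Euclidean finiteness, the zero temperature limit and Luttinger's theorem have been proved to all orders [9–12]. These models have no ultraviolet divergences. For relativistic scalar fields, which have no Fermi surface, temperature independent renormalization [13] and real-time thermal states [14] have been established. To our knowledge, no earlier theorem covers ultraviolet renormalization, a Fermi surface and real time together. We prove one here.

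Consider a Dirac field and a real scalar field of masses $m,M>0$, with the Euclidean action

$$
\int d\tau\, d^3x\Big[\psi^\dagger(\partial_\tau+h-\mu)\psi+\tfrac12(\partial\phi)^2+\tfrac12M^2\phi^2+:\!g\phi\bar\psi\psi+g\lambda_3\phi^3+g^2\lambda_4\phi^4\!:\Big]. \tag{1}
$$

Here $h=-i\boldsymbol\alpha\cdot\nabla+m\gamma^0$, $\bar\psi=\psi^\dagger\gamma^0$, the couplings are real, and Wick ordering refers to the vacuum. All quantities are formal power series in $g$. With $E=\sqrt{\mathbf p^2+m^2}$ and the band projectors $\Pi_\pm=(1\pm h/E)/2$, the fermion propagator is

$$
S(p)=\frac{\Pi_+}{ip_0+E-\mu}+\frac{\Pi_-}{ip_0-E-\mu}. \tag{2}
$$

The symbol $\int_p$ means $T\sum_{p_0}\int d^3p/(2\pi)^3$ at $T>0$ and $\int d^4p/(2\pi)^4$ at $T=0$.

The vacuum kernels are $D_M=MK_1(M\rho)/4\pi^2\rho$ and $S_v=(-\partial_\tau+h)D_m$, where $\rho=\sqrt{\tau^2+\mathbf x^2}$. Let $X_v$ denote $D_M$ for a boson line and $e^{\mu\tau}S_v$ for a fermion line. We regulate every line $X$ by

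$$
X\to X-(1-\vartheta)X_v,\qquad \vartheta=\vartheta(\rho/\varepsilon),\qquad \vartheta(\zeta)=\exp(-e^{-\zeta}/\zeta). \tag{3}
$$

At $T>0$ the subtracted term is summed over its thermal images. For ${\rm Re}\,\zeta>0$ we have $|e^{-\zeta}-1|\le|\zeta|$, and hence $|\vartheta|\le e^{1-{\rm Re}(1/\zeta)}$. For $|\zeta|\ge1$ we also have $|1-\vartheta|\le C|e^{-\zeta}/\zeta|$. Thus a regulated vacuum line vanishes to infinite order at the origin, and the regulator does not affect the Fermi surface.

The counterterms are fixed in the vacuum by Bogoliubov's recursion [15]. Let $\Gamma$ be a graph with $n$ vertices, $l_B$ boson lines and $l_F$ fermion lines. Let $A_\Gamma$ be the product of its regulated vacuum lines, and put

$$
\omega(\Gamma)=2l_B+3l_F-4(n-1). \tag{4}
$$

Define $R'A_\Gamma$ as a sum over partitions of the vertices into at least two blocks. Each block contributes the counterterm $c$ of the subgraph induced on it, with $c=1$ for a single vertex, and the lines between blocks are kept. Set $RA_\Gamma=R'A_\Gamma+c_\Gamma$. If $\Gamma$ is connected, $n\ge2$ and $\omega\ge0$, then $c_\Gamma$ is the combination of derivatives of order at most $\omega$ of the diagonal delta function that cancels all moments of order at most $\omega$. Otherwise $c_\Gamma=0$ for $n\geq 2$.

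This is subtraction at zero momentum. The $c_\Gamma$ add up to local, Euclidean invariant Wick monomials of dimension at most four [15]. At finite density we replace $\partial_\tau\psi$ by $(\partial_\tau-\mu)\psi$ in them and make no other change.

External fields are represented by one-legged source vertices, and these need no counterterms. Indeed, if $\Gamma$ has a source and $\omega(\Gamma)\ge0$, removing the source leaves a connected graph $\Gamma'$ with $\omega(\Gamma')>\omega(\Gamma)$. By induction, $R'A_\Gamma$ is one line attached to $RA_{\Gamma'}$, so its moments of order at most $\omega(\Gamma)$ already vanish.

Real time is introduced by deforming the $\tau$ axis. Call a smooth contour $\tau(s)$ *admissible* if ${\rm Im}\,\tau$ and all derivatives of $\tau$ are bounded, and ${\rm Re}\,\tau'\ge\eta$ for some $0<\eta\le1$. At $T>0$ we also require $\tau(s+\beta)=\tau(s)+\beta$, where $\beta=1/T$. We use in particular

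$$
\tau_\eta(s)=s-(1-\eta)a(s)+ib(s), \tag{5}
$$

extended periodically for large $\beta$. The functions $a,b$ are real, smooth and compactly supported, with $a'\le1$ everywhere and $a(s)=s$ on $[-L,L]$.

At $\eta=0$, the part $|s|\le L$ follows the real time $t=b(s)$. The sources are smeared with functions $f_i\in C_c^\infty$, supported in that part on branches where $b'=\pm1$. Let $\mathcal G^\eta(f)$ be the connected correlation function. Its limit $\mathcal G(f)$ as $\eta\to0$ gives time-ordered, Schwinger–Keldysh or Wightman functions, according to the choice of branches.

At $T>0$ we use the ordinary expansion at fixed $\mu$. At $T=0$ the Feynman rules must be written around the interacting Fermi momentum $p_F$. Put

$$
E_F=\sqrt{p_F^2+m^2},\qquad \mu=E_F+\nu,\qquad \xi=ip_0+E-E_F .
$$

Let $\chi_\Lambda=\theta(|\xi|/\Lambda)$, where $0\le\theta\le1$ is smooth, equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. With $u=1-\chi_\Lambda$, the propagator is

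$$
S^\Lambda=\frac{u\,\Pi_+}{\xi-\nu u}+\frac{\Pi_-}{ip_0-E-\mu}, \tag{6}
$$

expanded in $\nu$. The series $\nu=\sum_{r\ge1}\nu_r(p_F)g^r$ is chosen to put the Fermi surface at $|\mathbf p|=p_F$, as specified in Eq. (20).

The pressure $P$ is the sum of the connected interacting vacuum graphs and the one-loop term

$$
P_{\rm loop}=P_{\rm free}(T,E_F)+\int_0^\nu\mathcal N(\nu')\,d\nu',\qquad \mathcal N(\nu)=-{\rm tr}\,[S^\Lambda-e^{\mu\tau}S_v](x=0). \tag{7}
$$

The bracket will be seen to be smooth in $x$. For $T>0$ and $u=1$, $\mathcal N$ is the ideal gas density, so $P_{\rm loop}=P_{\rm free}(T,\mu)$. At $T=0$ we let $\varepsilon\to0$, then $\Lambda\to0$, then $\eta\to0$. Finally we invert the formal series $\mu=E_F+\nu(p_F)$.

**Theorem.** *Let $\mu$ range over a compact subset of $(m,\infty)$. For $T=0$ and all sufficiently small $T>0$, the coefficients $P_r$ and $\mathcal G_r$ of $g^r$ exist and are smooth in $\mu$. For every $r,j\ge0$ there are $C$ and $N$ such that*

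$$
\big|\partial_\mu^j[P_r(T,\mu)-P_r(0,\mu)]\big|\le CT^2|\ln T|^N, \tag{8}
$$

$$
\big|\partial_\mu^j[\mathcal G_r(T,\mu;f)-\mathcal G_r(0,\mu;f)]\big|\le CT|\ln T|^N\prod_i\|f_i\|_{C^N}. \tag{9}
$$

*In Eq. (9) the constants also depend on $a$, $b$ and the number and supports of the sources. At $T=0$, the connected vacuum graphs with one vertex held fixed have the same sum on every admissible contour. Correlation functions agree on admissible contours that coincide at the sources. Moreover,*

$$
\partial_\mu P(0,\mu)=\frac{p_F(\mu)^3}{3\pi^2}. \tag{10}
$$

The logarithm of the zero temperature path integral therefore has density $P$ with respect to $d\tau\,d^3x$. A real-time stretch of length $t$ contributes $e^{-i\Omega t}$, where $\Omega=-PV$ is the limit of the thermal grand potential. The returning branch can be dropped at $T=0$. What remains is the FMS path integral, with its boundary condition imposed by imaginary-time legs at both ends. The power $T^2$ in Eq. (8) is already attained by the free gas.

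The proof separates short distances, where only vacuum graphs are singular, from the neighborhood of the Fermi surface, where the propagator can be made entire in time. Below, $C,c,N$ may change from line to line. They never depend on $T,\Lambda,\varepsilon$ or $\eta$.

Let us begin with contour deformations. Write $z=(\tau(s),\mathbf x)$, $dz=\tau'ds\,d^3x$ and $\partial_z=(\tau'^{-1}\partial_s,\nabla)$. Each regulated line used below is smooth along the contour and is holomorphic in its time argument for ${\rm Re}\,\tau\ne0$. For a family of contours, let a dot denote the derivative with respect to the parameter of the family. The integrand $I$ of a graph then satisfies

$$
\dot I=\sum_v\frac{\dot\tau(s_v)}{\tau'(s_v)}\,\partial_{s_v}I . \tag{11}
$$

This is the chain rule at distinct times, and it holds at equal times by continuity. Together with the variation of $dz_v$, the term of each integrated vertex is a total derivative. A rapidly decreasing or periodic graph integral is therefore unchanged by a deformation that fixes its unintegrated vertices.

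Next consider a line whose ends are at distance $d$ in the coordinates $(s,\mathbf x)$, with time difference $\tau$. The factorization $\rho^2=(\tau+i|\mathbf x|)(\tau-i|\mathbf x|)$ gives ${\rm Re}\,\rho\ge|{\rm Re}\,\tau|\ge\eta|s-s'|$. If $|\mathbf x|\ge2|\tau|$, then ${\rm Re}\,\rho^2\ge3\mathbf x^2/4$. Hence ${\rm Re}\,\rho\ge c\eta d$, while $|\rho|\le Cd$.

Let $\partial_*$ move both ends of the line together. Repeated applications of $\partial_*$ to the time difference give $O(|s-s'|)$. The standard bounds on $K_1$ and Cauchy's estimates for $\vartheta$ then show that a regulated vacuum line $Y$ obeys

$$
|\partial_*^k\partial^\alpha Y|\le C\eta^{-N}d^{-\deg Y-|\alpha|}e^{-c\eta d}, \tag{12}
$$

with $\deg Y=2$ for bosons and $3$ for fermions. The difference of two regulated lines has an extra factor $(\varepsilon/d)^\kappa$ for any $0<\kappa<1$, where $\varepsilon$ is the larger regulator.

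The short distance estimate follows the scaling induction of Refs. [16,17]. We need in addition that the counterterms do not depend on the contour, and that the bounds are polynomial in $1/\eta$.

**Lemma 1.** *On an admissible contour, use the counterterms of the straight contour, written in terms of $\partial_z$. Then $RA_\Gamma$ converges as a distribution when $\varepsilon\to0$. On test functions $F$ supported in a set of fixed diameter, it is bounded by $C\eta^{-N}\|F\|_{C^N}$.*

*Proof.* The operation $R$ factorizes over components, so let $\Gamma$ be connected. Choose any vertex as root $x$, and regard $RA_\Gamma$ as a distribution in the relative coordinates $y$, depending on $x$. We show by induction on the number of vertices that, for all $k$ and $0<\kappa<1$,

$$
|\langle\partial_x^kRA_\Gamma,F\rangle|\le C\eta^{-N}\delta^{-\omega-\kappa}\max_{|\alpha|\le N}\delta^{|\alpha|}\sup|\partial^\alpha F| \tag{13}
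$$

whenever $F$ is supported in $|y|\le\delta$. Here $\delta$ ranges over any fixed bounded interval. A single vertex satisfies this trivially.

First consider $R'A_\Gamma$ on a shell $|y|\sim\delta$. A partition of unity with a bounded number of terms reduces to the case where the vertices form two nonempty groups separated by at least $c\delta$. Counterterms connecting the groups vanish there. So $R'A_\Gamma$ is the product of the lines between the groups and the $RA_{\Gamma_i}$, where $\Gamma_1,\dots,\Gamma_q$ are the connected components of the groups.

Apply Eq. (13) to the components with exponent $\kappa/q$, apply Eq. (12) to the joining lines, and integrate over $q-1$ roots. By Eq. (4), the resulting power of $\delta$ is

$$
-\sum_i\omega(\Gamma_i)-\kappa-\sum_{\rm joining}\deg Y+4(q-1)=-\omega-\kappa .
$$

Thus $R'A_\Gamma$ obeys Eq. (13) on shells. On a unit ball at large $|y|$, split the vertices into separated clusters of bounded diameter. Some joining line has length at least $c|y|$, so the same argument gives a factor $e^{-c\eta|y|}$.

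If $\omega\le-1$, summing over dyadic shells proves Eq. (13). Nothing is concentrated at $y=0$, because every term of $R'A_\Gamma$ contains a line between blocks, and this line vanishes there to infinite order.

If $\omega\ge0$, let $\mathcal TF=\sum_{|\alpha|\le\omega}(\partial_z^\alpha F)(0)(z-z_1)^\alpha/\alpha!$, where $z_1$ is the root. The moments $\int R'A_\Gamma\,(z-z_1)^\alpha\prod_{i\ge2}dz_i$ do not depend on the contour. To see this, interpolate linearly to the line $s\mapsto s-s_1+\tau(s_1)$, which keeps the root fixed, and use Eq. (11). The moments therefore equal the constants that define $c_\Gamma$, and

$$
\langle RA_\Gamma,F\rangle=\langle R'A_\Gamma,F-\mathcal TF\rangle . \tag{14}
$$

The function $F-\mathcal TF$ and its $x$ derivatives vanish to order $\omega+1$ at $y=0$. Up to the common constant, a shell of radius $\delta'\le\delta$ contributes $(\delta'/\delta)^{\omega+1}\delta'^{-\omega-\kappa}$. A larger shell meets only $\mathcal TF$ and contributes $(\delta'/\delta)^\omega\delta'^{-\omega-\kappa}$, with exponential damping at large distance. Both dyadic sums are bounded by $C\eta^{-N}\delta^{-\omega-\kappa}$. This proves Eq. (13).

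The recursion is multilinear in the lines. Replacing one line by the difference of two regulated lines raises its degree by a small $\kappa'$ and supplies a factor $\varepsilon^{\kappa'}$. The same sums converge when $\kappa+\kappa'<1$, which proves convergence. ∎

Let us now isolate the Fermi surface. Fix $\Lambda_0$ with $4\Lambda_0<E_F-m$, put $\chi=\chi_{\Lambda_0}$, and define the hard and soft propagators

$$
H=S-\frac{\chi\Pi_+}{\xi-\nu\chi},\qquad C^\Lambda=\frac{(\chi-\chi_\Lambda)\Pi_+}{\xi}. \tag{15}
$$

For $2\Lambda\le\Lambda_0$ one has $S^\Lambda=H+C^\Lambda(1-\nu C^\Lambda)^{-1}$. The positive band of $H$ equals $(1-\chi)\xi/[(\xi-\nu)(\xi-\nu\chi)]$. So $H$ is smooth in $p$, $p_F$ and $\nu$ for $|\nu|<\Lambda_0/2$. The soft propagator has compact momentum support and is therefore entire in time.

**Lemma 2.** *At $T=0$, the function $W=H-e^{\mu\tau}S_v$ is entire in $\tau$ and is a Schwartz function of $\mathbf x$. For bounded ${\rm Im}\,\tau$ and $|{\rm Re}\,\tau|\ge1$, $H$ and its derivatives decrease rapidly in $({\rm Re}\,\tau,\mathbf x)$. Both statements hold for all derivatives in $\nu$ and $p_F$.*

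*Proof.* Take $q>2\Lambda_0$. For $|p_0|\ge q$, $H$ equals the rational function $S$, whose poles lie on the imaginary $p_0$ axis. The kernel $e^{\mu\tau}S_v$ is the Fourier integral of $S$ along ${\rm Im}\,p_0=-\mu$. Moving the tails of that line to the real axis gives

$$
2\pi W(\tau,\mathbf p)=\int_{-q}^q e^{ip_0\tau}H\,dp_0-\int_{\mathcal C}e^{ip_0\tau}S\,dp_0, \tag{16}
$$

where $\mathcal C$ is the polygon through $-q$, $-q-i\mu$, $q-i\mu$, $q$. It meets no pole because $m>0$. Eq. (16) is entire in $\tau$ and smooth in the other variables. It vanishes for large $|\mathbf p|$ by Cauchy's theorem. This proves the first statement.

For large $|\mathbf p|$ and $\pm{\rm Re}\,\tau>0$, we have $H=\pm\Pi_\pm e^{(\mu\mp E)\tau}$, which has the required decay. For bounded $\mathbf p$, bend the tails $|p_0|\ge q$ into vertical rays on which $e^{ip_0\tau}$ decreases. Repeated integration by parts in $p_0$ then gives any inverse power of $\tau$, also after differentiation in $\mathbf p$ or in the parameters. ∎

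We integrate out the boson and the hard fermion, leaving soft legs $\Pi_+\psi$ and $\psi^\dagger\Pi_+$. All leg momenta lie in the compact set $|\xi|\le2\Lambda_0$. The result is a sum of connected hard graphs, which we call hard kernels.

**Lemma 3.** *The hard kernels converge as $\varepsilon\to0$ and are smooth in the leg momenta, $\nu$ and $p_F$. Kernels without sources conserve momentum and do not depend on the contour. On the contour of Eq. (5), kernels with sources and their derivatives are bounded by $C\eta^{-N}\prod_i\|f_i\|_{C^N}$. At Matsubara frequencies, each thermal kernel differs from its $T=0$ value by $T^2$ times the corresponding bound. The same holds for derivatives in the spatial momenta, $\nu$ and $p_F$.*

*Proof.* Localize every vertex in a unit cube by a partition of unity. Group the vertices into clusters by joining cubes at distance at most one. By Lemma 2 and Eq. (12), lines between clusters are smooth and are bounded, with their derivatives, by $C\eta^{-N}(1+d)^{-k}$ for every $k$.

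Inside a cluster write each line as $\vartheta X_v+W$, where $W=0$ for the boson at $T=0$. Because of Wick ordering, self-contractions contain only $W$. The graphs and their counterterm graphs therefore combine into vacuum expressions $RA_\Gamma$ acting on smooth test functions. These test functions consist of the factors $W$, the lines between clusters, the sources, the plane waves of the legs, and the factors $e^{\mu\tau}$. Along a fermion line the last factors telescope to its ends, which reproduces the replacement $\partial_\tau\to\partial_\tau-\mu$ in the counterterms.

Lemma 1 bounds each localized term. Since the graph is connected, rapid decrease along a spanning tree allows the sum over cubes. Derivatives in momenta or parameters act only on the test functions and cost at most powers of the distances.

For a kernel without sources, straighten the contour through its root by Eq. (11). The root can then be moved to the real axis, because the attached soft lines are entire. This gives the Euclidean kernel with momentum conservation.

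At $T>0$ the hard lines are sums over images. Where all vertices are within $\beta/4$ of the root in $s$, the additional images are smooth and $O(T^k)$ for every $k$. The remaining region contributes $O(T^k)$ at both temperatures, by rapid decrease. ∎

Now add the vertex $-\nu\psi^\dagger\Pi_+\psi$ to the hard kernels and integrate the soft field with propagator $C^\Lambda$. Let $G_n^\Lambda$ be the kernels of the resulting effective action with $n$ legs and no sources. Here $n$ is even, and $G_0^\Lambda$ is taken per unit space-time volume. Let $J_n^\Lambda$ be the kernels containing a given nonempty set of sources, each once. Their $n$ leg momenta are independent. The connected correlation function is $J_0^\Lambda$ up to sign.

The graphs made only of $\nu$ vertices sum to $\int_p{\rm tr}\ln(1-\nu C^\Lambda)$. This is exactly the soft part of Eq. (7). Hence

$$
P=\Phi-G_0^\Lambda,\qquad \Phi=P_{\rm free}(T,E_F)-\int_0^\nu{\rm tr}\,W(0)\,d\nu', \tag{17}
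$$

where $W$ includes the images of $H$ at $T>0$. By Lemma 2 and the Sommerfeld expansion, $\Phi(T)-\Phi(0)=O(T^2)$, together with all derivatives in $\nu$ and $p_F$.

We use Polchinski's equation [18], following its application to Fermi surfaces in Ref. [11]. Write $B=\partial_\Lambda C^\Lambda$, and suppress signs, permutations and combinatorial constants. Then

$$
\partial_\Lambda G_n=\int_pB\,G_{n+2}+\sum G_{n'}BG_{n''}, \tag{18}
$$

$$
\partial_\Lambda J_n=\int_pB\,J_{n+2}+\sum J_{n'}BG_{n''}+\sum\int_pJ_{n'}BJ_{n''}. \tag{19}
$$

In the sums $n'+n''=n+2$ and $n',n''\ge1$. The last sum also distributes the sources between its factors. Its line is integrated because neither factor conserves momentum. Lemma 3 supplies the initial values at $\Lambda=\Lambda_0$.

Rotations about $\mathbf p$ and reflections in planes containing $\mathbf p$ act irreducibly on the range of $\Pi_+$. Therefore $G_2^\Lambda=\sigma^\Lambda(p_0,|\mathbf p|)\Pi_+$. Time reflection combined with Hermitian conjugation makes $\sigma^\Lambda$ real at $p_0=0$. At $T=0$ we impose the Fermi surface condition [9]

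$$
\lim_{\Lambda\to0}\sigma^\Lambda(0,p_F)=0 . \tag{20}
$$

At this momentum $C^\Lambda=0$, and $H$ contains only the negative band. So $\sigma^\Lambda$ is the positive band of the full inverse propagator after the negative band has been eliminated. Eq. (20) says that this inverse propagator has a zero mode there.

Let $\ell$ denote any bound $C(1+|\ln\Lambda|)^N$. For the kernels $J$, it also includes the factor $\eta^{-N}\prod_i\|f_i\|_{C^N}$.

**Lemma 4.** *Eq. (20) determines smooth coefficients $\nu_r(p_F)$ uniquely. At $T=0$ and at every order,*

$$
|\partial^\alpha G_n|\le\Lambda^{2-n/2-|\alpha|}\ell\quad(n\ge2),\qquad
|\partial^\alpha J_n|\le\Lambda^{1-\lceil n/2\rceil-|\alpha|}\ell\quad(n\ge1). \tag{21}
$$

*The first bound with $n=2$, $\alpha=0$ is asserted only for $|\xi|\le2\Lambda$. Also $|\partial_\Lambda G_0|\le\Lambda\ell$ and $|\partial_\Lambda J_0|\le\ell$.*

*Let a tilde denote the thermal kernel minus the $T=0$ kernel, at the same $\nu$ and at Matsubara frequencies. For $\pi T/2\le\Lambda\le\Lambda_0$ and all $n\ge0$,*

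$$
|\tilde G_n|\le(T/\Lambda)^2\Lambda^{2-n/2}\ell,\qquad|\tilde J_n|\le(T/\Lambda)^2\Lambda^{1-\lceil n/2\rceil}\ell . \tag{22}
$$

*These bounds also hold after any number of $p_F$ derivatives at fixed $p_0$ and $\mathbf p/p_F$.*

*Proof.* The function $B$ is supported in $\Lambda\le|\xi|\le2\Lambda$ and satisfies $|\partial^\alpha B|\le C\Lambda^{-2-|\alpha|}$. Its support has measure $O(\Lambda^2)$. The same is true of the Matsubara measure when $\Lambda\ge\pi T/2$.

Count each source as one perturbative order. At a given order only finitely many $n$ occur, and the quadratic terms contain only lower orders. We use induction on the order and, within each order, downward induction on $n$.

Every $G_2$ on the right of Eqs. (18) and (19) is evaluated on the support of $B$, so Eq. (21) applies to it. Both terms of Eq. (18), differentiated $\alpha$ times, are bounded by $\Lambda^{1-n/2-|\alpha|}\ell$. Integrating down from $\Lambda_0$ proves Eq. (21) for $n\ge4$, and for $n=2$ with $|\alpha|\ge1$.

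For $n=2$ and $\alpha=0$ we obtain $|\partial_\Lambda\sigma^\Lambda|\le\ell$. So the limit in Eq. (20) exists. At order $g^r$, the coefficient $\nu_r$ enters $\sigma^\Lambda$ only through the additive term $-\nu_r$, and it does not enter the kernels with $n\ge4$. Thus Eq. (20) fixes $\nu_r$.

Integrating up from $\Lambda=0$ now gives $|\sigma^\Lambda(0,p_F)|\le\Lambda\ell$. The gradient of $\sigma^\Lambda$ is bounded by $\ell$, so the mean value theorem gives $|\sigma^\Lambda|\le\Lambda\ell$ for $|\xi|\le2\Lambda$. The bound on $\partial_\Lambda G_0$ follows.

For $\alpha=0$, the three terms of Eq. (19) carry the powers

$$
1-\lceil(n+2)/2\rceil,\qquad 1-\lceil n'/2\rceil-n''/2,\qquad 2-\lceil n'/2\rceil-\lceil n''/2\rceil .
$$

The first two equal $-\lceil n/2\rceil$, since $n''$ is even in the second. The third is at least $-\lceil n/2\rceil$. Each momentum derivative costs $\Lambda^{-1}$. Integration proves the bounds on $J$.

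To prove Eq. (22), subtract the flow equations at the two temperatures. The terms containing a tilded kernel have the previous bounds multiplied by $(T/\Lambda)^2$, by induction and because $T/\Lambda\le2/\pi$. The other terms are differences between a Matsubara sum and an integral of zero temperature kernels. For these we use the midpoint estimate

$$
\Big|T\sum_{p_0}F(p_0)-\int\frac{dp_0}{2\pi}F(p_0)\Big|\le CT^2\int dp_0\,|F''(p_0)| .
$$

By Eq. (21), the two derivatives cost $\Lambda^{-2}$. Consequently

$$
|\partial_\Lambda\tilde G_n|\le T^2\Lambda^{-1-n/2}\ell,\qquad|\partial_\Lambda\tilde J_n|\le T^2\Lambda^{-2-\lceil n/2\rceil}\ell .
$$

The initial differences are $O(T^2)$ by Lemma 3. Integration from $\Lambda_0$ gives Eq. (22).

Finally, write $\mathbf p=p_F\mathbf k$. The function $E-E_F$ vanishes at $|\mathbf k|=1$ for every $p_F$. All its $p_F$ derivatives at fixed $\mathbf k$ are therefore $O(|E-E_F|)$, so these derivatives preserve the bounds on $B$. Eq. (20) is imposed at $|\mathbf k|=1$ for every $p_F$ and can be differentiated as well. The same induction applies to the differentiated equations. In particular, every $p_F$ derivative of $\partial_\Lambda\sigma^\Lambda$ at that point is integrable, so $\nu_r$ is smooth. ∎

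We can now take the zero temperature limit. At $T=0$, Lemma 4 shows that $G_0^\Lambda$ and $J_0^\Lambda$ converge as $\Lambda\to0$, with errors $\Lambda^2\ell$ and $\Lambda\ell$. At $T>0$ the flow ends at $\Lambda=\pi T/2$, since $|\xi|\ge\pi T$ on all Matsubara frequencies.

Use Eq. (22) at this value of $\Lambda$, together with Eq. (17). The pressure differs from its zero temperature value by $O(T^2|\ln T|^N)$. The function $\mathcal G^\eta$ differs from its zero temperature value by

$$
O\Big(\eta^{-N}T|\ln T|^N\prod_i\|f_i\|_{C^N}\Big).
$$

Both estimates hold with all $p_F$ derivatives. The contour statements of the theorem hold for $\varepsilon,\Lambda>0$ by Eq. (11), applied to a linear interpolation of the contours. They persist in the limit.

The factor $\eta^{-N}$ is removed by the usual argument for distributional boundary values [19]. On the supports of the sources, $\partial_\eta\tau_\eta/\tau_\eta'$ equals $v(s)=s/(\eta\pm i)$. Eq. (11) and integration by parts give

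$$
\partial_\eta\mathcal G^\eta(f_1,\dots,f_n)=-\sum_i\mathcal G^\eta(f_1,\dots,\partial_s(vf_i),\dots,f_n). \tag{23}
$$

This identity survives the removal of $\varepsilon$ and $\Lambda$, because the convergence is locally uniform in $\eta>0$. The function $v$ and all its derivatives are bounded uniformly in $\eta$. Iterating Eq. (23) therefore bounds every $\partial_\eta^k\mathcal G^\eta$ by $C_k\eta^{-N}$, with the same power $N$ and higher norms of the $f_i$.

Take $N$ to be an integer and expand in $\eta$ about 1 to order $N$. The integrand of the Taylor remainder is bounded by $C(\eta'-\eta)^N\eta'^{-N}\le C$ for $\eta\le\eta'\le1$. Hence $\mathcal G^\eta$ has a limit as $\eta\to0$. The same formula applies to the thermal difference and its $p_F$ derivatives, and it preserves the factor $T|\ln T|^N$.

So far $p_F$ has been held fixed. Since $dE_F/dp_F>0$, the series $\mu=E_F+\nu(p_F)$ has a formal inverse $p_F(\mu)$ with smooth, temperature independent coefficients. At $T>0$, substituting it recovers the ordinary expansion at fixed $\mu$. Each coefficient of that expansion, and each of its $\mu$ derivatives, is thus a finite linear combination of the $p_F$ derivatives just estimated. This proves Eqs. (8) and (9).

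Let us turn to the fermion density $\bar n=\partial_\mu P$. At $T>0$ it equals $\partial_\nu P$ at fixed $p_F$. The kernels $\partial_\nu G_n$ satisfy the linearization of Eq. (18). This is Eq. (19) without its last term, restricted to conserved momenta, so they obey the bounds proved for $J_n$. Hence $\bar n$ converges as $T\to0$ to the limit $\Lambda\to0$ of $\partial_\nu P$ in the zero temperature theory.

We evaluate this limit by the frequency shift of Luttinger and Ward [5], keeping track of the cutoff. Let $\partial_w$ denote differentiation under $u\to u+tw$ at $t=0$. Direct differentiation of Eq. (6) gives

$$
(\partial_\nu-i\partial_{p_0})S^\Lambda=\partial_wS^\Lambda,\qquad w=-\frac{u(1-u)}{\xi}-i\partial_{p_0}u . \tag{24}
$$

In position space, the left side is $(\partial_\nu-\tau)S^\Lambda$.

In an interacting vacuum graph, the factors $e^{\mu\tau}$ cancel around each fermion loop. Such a graph, including its regulator and counterterms, depends on $\nu$ only through $e^{-\mu\tau}S^\Lambda$. By Eq. (24), it is annihilated by $\partial_\nu-\partial_w$.

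For the one-loop term, $(\partial_\nu-\partial_w)\mathcal N$ is minus the trace of $\tau[S^\Lambda-e^{\mu\tau}S_v]$ at $x=0$. This vanishes because the bracket is smooth. Eq. (7) then gives $(\partial_\nu-\partial_w)P_{\rm loop}=\mathcal N(0)$. Since $\Phi$ does not depend on $u$,

$$
\partial_\nu P=\mathcal N(0)-\partial_wG_0^\Lambda,\qquad \mathcal N(0)=\frac{p_F^3}{3\pi^2}+2\int_p\frac{\chi_\Lambda}{\xi}. \tag{25}
$$

The last integral is $O(\Lambda)$. The variation $\partial_wC^\Lambda=w\Pi_+/\xi$ has the same support and size as $B$. The case $n=0$ of Eq. (18), with this variation in place of $B$, gives $|\partial_wG_0^\Lambda|\le\Lambda\ell$.

Thus $\bar n\to p_F^3/3\pi^2$. By Eq. (8) with $j=1$, this limit is also $\partial_\mu P(0,\mu)$. This proves Eq. (10) and completes the proof of the theorem.

The result also covers the 8 component path integral of Ref. [3]. Its reality condition expresses the lower four components through $\bar\psi$, so it uses the same Grassmann variables under new labels. Its correlation functions are fixed linear combinations of those constructed here, and they contain no additional sector. The dependence on the direction of point splitting noted in Ref. [3] lies entirely in the state independent kernel $e^{\mu\tau}S_v$. Once that kernel is subtracted, the free propagator is smooth in either representation.

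In summary, the consistency of the finite density path integral with thermodynamics and with real-time thermal field theory has been extended from free fermions to every order of a renormalizable interacting theory in 3+1 dimensions. The statements concern perturbative coefficients and bounded intervals of real time. They do not assert convergence of the series or exclude pairing at non-perturbatively small temperatures. Massless bosons, and hence gauge theories, require a further infrared analysis.

---

[1] R. P. Feynman, Rev. Mod. Phys. **20**, 367 (1948); P. T. Matthews and A. Salam, Nuovo Cimento **2**, 120 (1955).

[2] T. Matsubara, Prog. Theor. Phys. **14**, 351 (1955); N. P. Landsman and Ch. G. van Weert, Phys. Rep. **145**, 141 (1987).

[3] S. Ying, arXiv:hep-th/9611166.

[4] A. Podo and L. Santoni, arXiv:2312.14753.

[5] W. Kohn and J. M. Luttinger, Phys. Rev. **118**, 41 (1960); J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).

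[6] T. Gorda, J. Österman and S. Säppi, arXiv:2208.14479.

[7] C. Wellenhofer, arXiv:1804.03040.

[8] S. Abreu, M. Delto and A. Kurkela, arXiv:2612.26762; see also arXiv:2612.27161.

[9] J. Feldman and E. Trubowitz, Helv. Phys. Acta **63**, 156 (1990); J. Feldman, M. Salmhofer and E. Trubowitz, J. Stat. Phys. **84**, 1209 (1996).

[10] J. Feldman, H. Knörrer, M. Salmhofer and E. Trubowitz, J. Stat. Phys. **94**, 113 (1999).

[11] M. Salmhofer, Commun. Math. Phys. **194**, 249 (1998).

[12] A. Praz, J. Feldman, H. Knörrer and E. Trubowitz, Europhys. Lett. **72**, 49 (2005).

[13] C. Kopper, V. F. Müller and T. Reisz, Ann. Henri Poincaré **2**, 387 (2001).

[14] K. Fredenhagen and F. Lindner, Commun. Math. Phys. **332**, 895 (2014).

[15] N. N. Bogoliubov and O. S. Parasiuk, Acta Math. **97**, 227 (1957); K. Hepp, Commun. Math. Phys. **2**, 301 (1966).

[16] H. Epstein and V. Glaser, Ann. Inst. H. Poincaré A **19**, 211 (1973).

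[17] R. Brunetti and K. Fredenhagen, Commun. Math. Phys. **208**, 623 (2000).

[18] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[19] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, New York, 1964), Chap. 2.
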